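# A short proof of the global asymptotics of the Tricomi–Carlitz polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Lin, Xu and Zhao found uniform asymptotics for the Tricomi–Carlitz polynomials in the whole complex plane by Riemann–Hilbert analysis. We prove their theorem with one scalar contour integral and the maximum principle. Saddle-point asymptotics are needed only near a compact real interval, where the contour is the unit circle with a slit.

## 1. Background and result

Fix $\alpha>0$. The Tricomi–Carlitz polynomials are defined by
$$(n+1)f_{n+1}-(n+\alpha)xf_n+f_{n-1}=0,\qquad f_0=1,\quad f_1=\alpha x .$$
Let $\pi_n=n!\,\Gamma(\alpha)f_n/\Gamma(n+\alpha)$ be the monic polynomial, and put
$$p_n(z)=\frac{\pi_n(z/\sqrt n)}{C_n},\qquad C_n=\frac{\Gamma(\alpha)e^{n/2}}{\sqrt{2\pi}\,n^{n/2+\alpha-1/2}} .$$
On this scale the orthogonality measure lives on the *nodes* $\pm z_k$, where $z_k=\sqrt{n/(k+\alpha)}$ and $k\ge0$. By parity and complex conjugation, it suffices to study $p_n$ in the first quadrant.

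**Previous results.** Goh and Wimp found the asymptotics for fixed $x$ [4] and the zero distribution on the scale $z$ [5]. Lee and Wong obtained Airy-type expansions that are uniform for *real* argument, first from the recurrence [6] and then from a contour integral and a cubic transformation [7].

Wu, Lin, Xu and Zhao [8, Theorems 2.1 and 2.2] covered the whole complex plane. Theirs is the only proof of that result known to me. It uses five transformations of a matrix interpolation problem, an outer parametrix, three local parametrices and a small-norm argument.

**Notation.** For $\operatorname{Im}z>0$ write $z=2\cosh\tau$ with $\operatorname{Re}\tau>0$ and $0<\operatorname{Im}\tau<\pi$. Take $\arg z$ and $\arg(z\pm2)$ in $(0,\pi)$. On the real axis use boundary values from above. Set
$$\lambda=e^\tau=\frac{z+\sqrt{z^2-4}}2,\qquad \beta=2\alpha-\tfrac12,\qquad X=\frac n{z^2},\qquad \theta=\pi(X-\alpha),$$
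$$\tilde\phi=\Big(\frac2{z^2}-1\Big)\tau+\frac{\sqrt{z^2-4}}{2z},\qquad \phi=\tilde\phi-\frac{\pi i}{z^2},$$
$$\Phi_+=\frac{i\lambda^{\beta}e^{-n\phi-\alpha\pi i}}{(z^2-4)^{1/4}},\qquad 
\Phi_-=\frac{\lambda^{-\beta}e^{n\phi+\alpha\pi i}}{(z^2-4)^{1/4}},\qquad 
D=\frac{\Gamma(\alpha-X)}{\sqrt{2\pi}\,e^{X}}(e^{\pi i}X)^{X-\alpha+1/2}.$$
Near $z=2$ let $\xi=(-\frac32n\tilde\phi)^{2/3}$, with $\xi\sim n^{2/3}(z-2)$ as $z\to2$, and put
$$W=\operatorname{Ai}(\xi)\cos\theta-\operatorname{Bi}(\xi)\sin\theta,\qquad 
W_1=\operatorname{Ai}'(\xi)\cos\theta-\operatorname{Bi}'(\xi)\sin\theta .$$
Finally, let $d(z)=\operatorname{dist}(z,[-2,2])$.

**Theorem.** *There is $\eta\in(0,1)$ such that, for each $\varepsilon\in(0,\eta]$, the following hold uniformly for $\operatorname{Im}z\ge0$ as $n\to\infty$.*

**(i)** *If $-\eta\le\operatorname{Re}z\le2$, $\operatorname{Im}z\le\eta$ and $|z-2|\ge\varepsilon$, then*
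$$p_n=\Phi_+\,(1+O(1/n))+\Phi_-\,(1+O(1/n)).\tag{1}$$

**(ii)** *If $|z-2|\le\eta$, then*
$$\frac{p_n}{2\sqrt\pi}=\Big(\frac{\xi}{z^2-4}\Big)^{1/4}\big(\cosh\beta\tau+O(1/n)\big)W+\Big(\frac{z^2-4}{\xi}\Big)^{1/4}\Big(\frac{\sinh\beta\tau}{2\sinh\tau}+O(1/n)\Big)W_1 .\tag{2}$$

**(iii)** *If $\operatorname{Re}z\ge0$ and $d(z)\ge\varepsilon$, then*
$$p_n=\frac{\Phi_+}{D}\Big(1+O\Big(\frac1{n|z|^2}\Big)\Big)+O\big(e^{n\operatorname{Re}\phi}\big).\tag{3}$$
*The last term can be omitted if $|z-z_k|\ge n^{-2}$ for all $k$.*

Section 5 checks that this gives both theorems of [8]. There are two differences. The relative error in (3) improves their $O(1/n)$. Also, their Airy formula needs a small correction at the single value $\alpha=1/4$, which (2) supplies.

**What is new.** The main contribution is the proof. We analyse the integral only for $z$ near $[0,2]$, by perturbation from real $z$. The origin, where the nodes accumulate, needs no separate treatment.

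We then observe that $p_nD/\Phi_+$ is meromorphic outside $[-2,2]$, equals $1$ at infinity, and has exponentially small residues away from $\pm2$. The maximum principle therefore gives the asymptotics everywhere else, including the saturated interval $(2,\sqrt{n/\alpha})$ and its endpoint. No steepest-descent curves have to be traced for complex or large $z$.

The local tools are classical: the cubic normal form of Chester, Friedman and Ursell [2] and Bleistein's integration by parts [1]. We prove what we need of both. Unlike [8], which works from the weight alone, we use the generating function.

**Facts used without proof.** Besides basic analysis, Laplace's method, and the Stirling and reflection formulas, we use the following [3, §§9.2, 9.5, 9.7]. Let $L_+$ run along rays from $-\infty$ through $0$ to $\infty e^{\pi i/3}$. Let $L_-$ run from $\infty e^{-\pi i/3}$ through $0$ to $-\infty$. Then
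$$J_\pm(\xi):=\frac1{2\pi i}\int_{L_\pm}e^{t^3/3-\xi t}dt=\tfrac12\big(\operatorname{Ai}(\xi)\mp i\operatorname{Bi}(\xi)\big)=e^{\mp\pi i/3}\operatorname{Ai}(e^{\pm2\pi i/3}\xi).\tag{4}$$
The Wronskian is $\operatorname{Ai}\operatorname{Bi}'-\operatorname{Ai}'\operatorname{Bi}=1/\pi$. As $\xi\to\infty$ in a closed subsector of $|\arg\xi|<\pi$,
$$\operatorname{Ai}(\xi)=\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}}\big(1+O(\xi^{-3/2})\big),\qquad \frac{\operatorname{Ai}'(\xi)}{\operatorname{Ai}(\xi)}=-\xi^{1/2}\big(1+O(\xi^{-3/2})\big).\tag{5}$$
In the whole plane, $\operatorname{Ai},\operatorname{Bi},\operatorname{Ai}',\operatorname{Bi}'$ are $O(e^{|\xi|^{3/2}})$.

The letters $c,C$ denote positive constants independent of $n$, $z$ and $k$.

## 2. The integral and the contour

We first record the sign of $\operatorname{Re}\phi$. The singularity of $\phi$ at $0$ is removable, because $2\tau-\pi i=-2i\arcsin(z/2)$. Differentiation gives
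$$\phi'(z)=-\frac{4\tau-2\pi i}{z^3}-\frac{\sqrt{z^2-4}}{z^2}.\tag{6}$$
The harmonic function $\operatorname{Re}\phi$ vanishes on $[-2,2]$, is negative on the rest of the real line by (6), and tends to $-\infty$ at infinity. Hence
$$\operatorname{Re}\phi\le0,\qquad\text{and}\qquad \operatorname{Re}\phi\le-c(\varepsilon)<0\ \text{ when } d(z)\ge\varepsilon.\tag{7}$$

By the recurrence, $F(w)=\sum f_n(x)w^n$ satisfies $(1-xw)F'=(\alpha x-w)F$. So $F=e^{w/x}(1-xw)^{1/x^2-\alpha}$. Cauchy's formula with $x=z/\sqrt n$ and $w=\sqrt n\,s$ gives
$$p_n(z)=\kappa_n\frac{\sqrt{2\pi n}}{2\pi i}\oint e^{nh(s)}(1-zs)^{-\alpha}\frac{ds}s,\qquad 
h(s)=\frac sz+\frac{\log(1-zs)}{z^2}-\log s-\frac12,\tag{8}$$
where $\kappa_n=n^{\alpha-1}n!/\Gamma(n+\alpha)=1+O(1/n)$. The function $h$ is holomorphic in $z$ at $z=0$ as well. Since
$$h'(s)=\frac{s^2-zs+1}{s(zs-1)},$$
the saddle points are $s=\lambda^{\pm1}$, and $zs-1=s^2$ at both. For real $z$,
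$$\frac{\partial}{\partial t}\operatorname{Re}h(re^{it})=\frac{r^2\sin t\,(2\cos t-zr)}{|1-zre^{it}|^2}.\tag{9}$$

Fix $z_*=2\cos t_*\in[0,2]$, with $0\le t_*\le\pi/2$. If $z_*<1$, let $\mathcal C$ be the unit circle. If $z_*\ge1$, remove from the unit disc the slit $[1/z_*,1]$ and a small disc about $1/z_*$, and let $\mathcal C$ be the boundary of what remains. This fixed contour can be used in (8) for all complex $z$ near $z_*$.

**Lemma.** *For $z=z_*$, we have $\operatorname{Re}h<0$ on $\mathcal C$, except at the saddle points $e^{\pm it_*}$, where $\operatorname{Re}h=0$.*

*Proof.* At the saddles $|1-zs|=|s|=1$ and $\operatorname{Re}s=z/2$, so $\operatorname{Re}h=0$ (by continuity if $z_*=0$). By (9), $\operatorname{Re}h(e^{it})$ strictly increases on $(0,t_*)$ and strictly decreases on $(t_*,\pi)$. Along the slit it strictly increases towards $1$, since $h'>0$ there. On the small circle it is negative, since $\operatorname{Re}h\to-\infty$ at $1/z_*$. The lower half of $\mathcal C$ is symmetric. ∎

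## 3. Near the interval $[0,2]$

### 3.1. Two simple saddles: $0\le z_*<2$

Continue $\tau,\phi,\Phi_\pm$ from above to a disc about $z_*$, and put $s=e^{it}$. At $s=\lambda^{\pm1}$,
$$\log(1-zs)=\pm(2\tau-\pi i),\qquad h=\pm\phi,\qquad -\partial_t^2h=1-\lambda^{\mp2}.$$
The last quantity has positive real part for $z$ near $z_*$. So near each saddle $h=\pm\phi-v^2/2$, where $v$ is a local coordinate depending holomorphically on $z$, and $dt/dv=(1-\lambda^{\mp2})^{-1/2}$ at $v=0$.

At $z=z_*$ the contour passes from the sector $|\arg(-v)|<\pi/4$ to the sector $|\arg v|<\pi/4$. Replace a short piece of it by a real $v$-interval, joined to $\mathcal C$ by segments in these sectors. By the Lemma and continuity, for $z$ near $z_*$ we have $\operatorname{Re}h\le-c$ off the two intervals, and also $|\operatorname{Re}\phi|\le c/2$. Laplace's method on the two intervals gives
$$p_n=\sum_\pm(1-\lambda^{\mp2})^{-1/2}e^{\pm(n\phi-2\alpha\tau+\alpha\pi i)}\,(1+O(1/n)).$$
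Now $1-\lambda^{-2}=\lambda^{-1}\sqrt{z^2-4}$ and $1-\lambda^2=e^{-\pi i}\lambda\sqrt{z^2-4}$. So this is (1), in a disc about $z_*$.

### 3.2. The double saddle: $z_*=2$

Both halves of $\mathcal C$ now pass through $s=1$. Near that point $\log(1-zs)=\log(zs-1)\mp\pi i$, with the upper sign on the upper half. The integrand in (8) is therefore
$$e^{\mp i\theta}e^{nH}\frac{(zs-1)^{-\alpha}}{s},\qquad H(s,z)=\frac sz+\frac{\log(zs-1)}{z^2}-\log s-\frac12 .$$
Here $H(\lambda^{\pm1},z)=\pm\tilde\phi$.

**Normal form.** We have $H(s,2)=v^3/3$ in a local coordinate $v\sim s-1$. Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on a small disc $|v|<4\rho$. The map
$$\mathcal B\times\mathbb C^2\to\mathcal B,\qquad (u,\zeta,A)\mapsto u^3/3-\zeta u+A,$$
has the bijective derivative $(q,b,a)\mapsto v^2q-bv+a$ at $(v,0,0)$. By the inverse function theorem,
$$H=u^3/3-\zeta u+A,$$
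where $(u,\zeta,A)$ depends holomorphically on $z$ and equals $(v,0,0)$ at $z=2$. For $z$ near $2$, Rouché's theorem shows that $s$ is a holomorphic function of $u$ on $|u|\le2\rho$.

The saddles $\lambda^{\pm1}$ correspond to $u=\pm\sqrt\zeta$. This fixes the square root and gives $\sqrt\zeta\sim\tau\sim\sqrt{z-2}$. Comparing critical values gives $A=0$ and $\tilde\phi=-\frac23\zeta^{3/2}$. Thus $\xi=n^{2/3}\zeta$.

The new amplitude is $g(u)=(zs-1)^{-\alpha}s^{-1}\,ds/du$. At the saddles, $H_{ss}\,(ds/du)^2=2u$ and $H_{ss}=\pm s^{-3}\sqrt{z^2-4}$. Since $ds/du\to1$ there as $z\to2$,
$$g(\pm\sqrt\zeta)=\sqrt2\Big(\frac{\zeta}{z^2-4}\Big)^{1/4}\lambda^{\mp\beta}.\tag{10}$$

**Localisation.** Call a quantity *negligible* if it is $O(e^{-cn+Cn|z-2|})$. Multiplication by a power of $n$ or by $e^{O(n|z-2|)}$, in particular by $e^{\pm i\theta}$, preserves this property. In a small enough disc about $2$, a negligible quantity is exponentially small.

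At $z=2$ the upper half of $\mathcal C$ arrives at $u=0$ along the negative axis and leaves in the direction $\pi/2$. By the Lemma it stays in $\operatorname{Re}u^3<0$, so it leaves inside the sector $\pi/6<\arg u<\pi/2$. As in §3.1, replace a short piece of it by $L_+\cap\{|u|\le\rho\}$, joined to $\mathcal C$ by segments on which $\operatorname{Re}u^3<0$. Treat the lower half symmetrically. Up to a negligible error,
$$p_n=\kappa_n\sqrt{2\pi n}\sum_\pm e^{\mp i\theta}I_\pm[g],\qquad I_\pm[g]=\frac1{2\pi i}\int_{L_\pm\cap\{|u|\le\rho\}}g(u)\,e^{n(u^3/3-\zeta u)}du .$$

**Integration by parts.** Starting from $g_0=g$, define constants $a_j,b_j$ and holomorphic functions $q_j,g_{j+1}$ by
$$g_j=a_j+b_ju+(u^2-\zeta)q_j,\qquad g_{j+1}=-q_j' .$$
Then $I_\pm[g_j]=I_\pm[a_j+b_ju]+n^{-1}I_\pm[g_{j+1}]$, plus boundary terms at $|u|=\rho$.

Let $\|\cdot\|_r$ be the supremum norm on $|u|\le r$, and assume $|\zeta|\le\rho^2/4$. For $\rho\le r\le2\rho$, Cauchy's estimate and the maximum principle give
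$$|a_j|+|b_j|+\|q_j\|_r\le C\|g_j\|_r,\qquad \|g_{j+1}\|_{r-\sigma}\le C\|g_j\|_r/\sigma\quad(0<\sigma\le\rho).$$
Taking $j$ steps of size $\sigma=\rho/j$, we get $\|g_j\|_\rho\le(Kj)^j$ for $j\ge1$ and some constant $K$. Stop at $N=\lfloor n/(eK)\rfloor$. Then
$$n^{-j}\|g_j\|_\rho\le (Kj/n)\,e^{1-j}\qquad(1\le j\le N).$$
It follows that the remainder $n^{-N}I_\pm[g_N]$ and the sum of the boundary terms are negligible. It also follows that
$$a:=\sum_{j<N}a_jn^{-j}=a_0+O(1/n),\qquad b:=\sum_{j<N}b_jn^{-j}=b_0+O(1/n).$$
Extending $I_\pm[a+bu]$ to all of $L_\pm$ makes a negligible change. By (4), up to a negligible error $E$,
$$p_n=\kappa_n\sqrt{2\pi}\,\big(n^{1/6}aW-n^{-1/6}b\,W_1\big).\tag{11}$$

To absorb $E$, use the Wronskian in the form
$$1=\pi(\operatorname{Ai}'\sin\theta+\operatorname{Bi}'\cos\theta)\,W-\pi(\operatorname{Ai}\sin\theta+\operatorname{Bi}\cos\theta)\,W_1 .\tag{12}$$
Both coefficients are $O(e^{Cn|z-2|})$. Multiplying (12) by $E$ shows that (11) becomes exact after negligible changes to $a$ and $b$. We make these changes.

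Since $a_0\pm b_0\sqrt\zeta=g(\pm\sqrt\zeta)$, formulas (10) and (11) give (2) in a disc $\Delta$ about $2$.

### 3.3. Completing (i) and (ii)

For a function $y$, put $\Lambda y=\kappa_n\sqrt{2\pi}\,\big(n^{1/6}a\,y(\xi)-n^{-1/6}b\,y'(\xi)\big)$. By (4) and (11),
$$p_n=e^{i\theta}\Lambda J_-+e^{-i\theta}\Lambda J_+=(e^{i\theta}-e^{-i\theta})\Lambda J_-+e^{-i\theta}\Lambda\operatorname{Ai}.$$

Let $z\in\Delta$ with $\operatorname{Im}z\ge0$ and $|z-2|\ge\varepsilon$. The function $\zeta\sim z-2$ is real on the real axis. So, for small $\Delta$, we have $\arg\xi\in[2\pi/5,\pi]$ if $\operatorname{Re}z\le2$, and $\arg\xi\in[0,3\pi/5]$ if $\operatorname{Re}z\ge2$.

Insert (5) into (4), writing $e^{2\pi i/3}\xi=e^{-4\pi i/3}\xi$ for $J_+$, and use (10). With relative errors $O(1/n)$,
$$e^{i\theta}\Lambda J_-\simeq\frac{i\,g(-\sqrt\zeta)}{\sqrt2\,\zeta^{1/4}}e^{i\theta-n\tilde\phi}=\Phi_+,\qquad 
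e^{-i\theta}\Lambda y\simeq\frac{g(\sqrt\zeta)}{\sqrt2\,\zeta^{1/4}}e^{-i\theta+n\tilde\phi}=\Phi_- .$$
Here $y=J_+$ if $\operatorname{Re}z\le2$, and $y=\operatorname{Ai}$ if $\operatorname{Re}z\ge2$. In the first case we obtain (1). In the second we obtain
$$p_n=(1-e^{-2i\theta})\Phi_+\,(1+O(1/n))+\Phi_-\,(1+O(1/n)).\tag{13}$$

The interval $[0,2]$ is covered by $\Delta$ and finitely many discs from §3.1. None of these discs depends on $\varepsilon$. This proves (i) and (ii) for small $\eta$.

## 4. The rest of the plane

Put $M=\Phi_+/D$ and $\omega=\sqrt{1-4/z^2}$, with $\operatorname{Re}\omega>0$. Substituting $\lambda=z(1+\omega)/2$ in the definitions gives
$$C_nM=\Big(\frac z{\sqrt n}\Big)^n\frac{\Gamma(\alpha)}{\Gamma(\alpha-X)}\Big(\frac en\Big)^{X}\Big(\frac{1+\omega}2\Big)^{n-2X+\beta}\frac{e^{n(1-\omega)/2}}{\sqrt\omega}.$$
Hence $R=p_n/M$ is meromorphic on the Riemann sphere minus $[-2,2]$. It is even, it is real on the real axis, and $R(\infty)=1$. Its only possible poles are simple poles at the nodes.

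The reflection formula gives a second expression for $M$:
$$M=(1-e^{-2i\theta})\,G(X)\,\Phi_+,\qquad G(X)=\frac{\Gamma(1+X-\alpha)\,e^X}{\sqrt{2\pi}\,X^{X-\alpha+1/2}}.\tag{14}$$
By Stirling's formula, $G(X)=1+O(1/X)$ as $X\to\infty$ with $\operatorname{Re}X\ge0$.

**Step 1: $R=1+O(1/n)$ on a curve around $[-2,2]$.** The gaps between nodes satisfy $z_k-z_{k+1}\asymp z_k^3/n$. For large $n$, choose $r\in[\varepsilon/4,\varepsilon/2]$ so that $2+r$ is midway between two consecutive nodes. The curve $\Sigma=\{d(z)=r\}$ is then at distance at least $c/n$ from all nodes.

By symmetry we need only consider $\Sigma$ in the first quadrant. There $\Phi_-/\Phi_+=O(e^{-cn})$ by (7). We apply Section 3 with $\varepsilon/4$ in place of $\varepsilon$.

- Where $\operatorname{Re}z\le2$, we have $0\le\arg(e^{\pi i}X)\le\pi-c$. So $D=1+O(1/n)$ by Stirling's formula, and (1) gives the claim.
- Where $\operatorname{Re}z\ge2$, we have $\operatorname{Re}X\ge cn$ and $|X-\alpha-k|=n|z^{-2}-z_k^{-2}|\ge c$ for all $k\ge0$. So $|1-e^{-2i\theta}|\ge c$, and (13) and (14) give the claim.

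**Step 2: the residues outside $\Sigma$ are exponentially small.** Let $z=z_k>2+r$. Then $(1-zs)^{X-\alpha}=(1-zs)^k$ is a polynomial, so we may integrate (8) over the circle $s=\lambda e^{it}$.

Since $z\lambda=\lambda^2+1$, on this circle $1\le|1-zs|\le\lambda^2+2$. For $0\le t\le\pi$, the derivative (9) is at most
$$-\frac{\lambda^2(\lambda^2-1)}{(\lambda^2+2)^2}\sin t\le-c\sin t .$$
Also $\operatorname{Re}h(\lambda)=\operatorname{Re}\phi(z_k)$. Therefore
$$|p_n(z_k)|\le C\sqrt n\,e^{n\operatorname{Re}\phi(z_k)}\int_0^\pi e^{-cn(1-\cos t)}dt\le Ce^{n\operatorname{Re}\phi(z_k)}.\tag{15}$$

Now let $|z-z_k|\le n^{-2}$ and $\operatorname{Im}z\ge0$. Then $|X-\alpha-k|\asymp nz_k^{-3}|z-z_k|=O(1/n)$, and so $|G(X)|\asymp1$. Moreover $\phi'$ is bounded here by (6). Thus (14) gives
$$|M(z)|\asymp n\,z_k^{2\alpha-4}\,e^{-n\operatorname{Re}\phi(z_k)}\,|z-z_k| .\tag{16}$$
Since $2<z_k=O(\sqrt n)$, estimates (7), (15) and (16) show that the residue of $R$ at $z_k$ satisfies
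$$\gamma_k=p_n(z_k)/M'(z_k)=O(e^{-cn}).$$

**Step 3: the maximum principle.** For each of the $O(n)$ nodes $z_k>2+r$, put
$$S_k(z)=\frac{2z_k\gamma_k}{z^2-z_k^2}.$$
By Step 2, $z^2S_k(z)=O(e^{-cn})$ whenever $z$ is at distance at least $n^{-2}$ from $\pm z_k$.

The function $z^2\big(R-1-\sum_kS_k\big)$ is holomorphic outside $\Sigma$. This includes the point at infinity, because $R$ is even and $R(\infty)=1$. By Step 1 the function is $O(1/n)$ on $\Sigma$, and hence everywhere outside $\Sigma$. That is,
$$p_n=M\Big(1+O\Big(\frac1{n|z|^2}\Big)+\sum_kS_k\Big).$$

Let $z$ be as in (iii). Every $S_k$ with $|z-z_k|\ge n^{-2}$ can be absorbed in the $O$-term. At most one index $k$ remains. For that index, (16) and (15) give
$$MS_k=p_n(z_k)\,\frac{2z_k}{z+z_k}\,\frac{M(z)}{M'(z_k)(z-z_k)}=O\big(e^{n\operatorname{Re}\phi(z_k)}\big)=O\big(e^{n\operatorname{Re}\phi(z)}\big).$$
This proves (iii) and completes the proof of the Theorem. ∎

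## 5. Comparison with the statement in [8]

**The phase functions agree.** In [8], $\phi$ is defined as $\operatorname{Re}U(2)-U(z)$, where $U(z)=\int\log(z-x)\psi(x)\,dx$ and
$$\psi(x)=\frac1\pi\Big(\frac{4\arcsin(|x|/2)}{|x|^3}-\frac{\sqrt{4-x^2}}{x^2}\Big)\quad(|x|\le2),\qquad \psi(x)=\frac2{|x|^3}\quad(|x|>2).$$
By (6), our $\phi'$ is continuous on the closed upper half-plane, has imaginary part $\pi\psi$ on the real line, and is asymptotic to $-1/z$ at infinity. The Schwarz integral formula gives $-\phi'=U'$, and hence $\int\psi=1$.

Both $\frac12-\phi$ and $U$ equal $\log z+o(1)$ as $z\to i\infty$, so they coincide. As $\operatorname{Re}\phi(2)=0$, the two definitions of $\phi$ agree. So do the two definitions of $\tilde\phi$, which in [8] is $\int_2^z(\phi'(s)-2\pi i/s^3)\,ds$. Their $\tilde f_n$ is our $\xi$, and their $D$ is ours.

**The formulas agree.** Take $\delta_0=\eta$ in [8, Theorem 2.1], and let $0<\varepsilon<\delta\le\delta_0$.

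- **Part (a).** The region $A_\delta\setminus U(0,\varepsilon)$ stays a fixed positive distance from $[0,\sqrt{n/\alpha}]$. So (3), applied with a smaller $\varepsilon$, holds there without its last term.
- **Part (b).** The region $B_\delta$ is covered by (i). By (7), the errors in (1) are $(z^2-4)^{-1/4}O(e^{-n\operatorname{Re}\phi}/n)$.
- **Part (c).** The formula in [8] reads $p_n=\sqrt\pi\,[\mathbf A(1+O(1/n))+\mathbf B(1+O(1/n))]$ for $|z-2|\le\varepsilon$, where
$$\mathbf A=\frac{2\sinh(\beta\tau)\,W_1}{(z^2-4)^{1/4}\xi^{1/4}},\qquad \mathbf B=\frac{2\cosh(\beta\tau)\,\xi^{1/4}W}{(z^2-4)^{1/4}}.$$
If $\alpha\ne1/4$ and $\eta$ is small, then $\cosh\beta\tau$ and $\sinh\beta\tau/\sinh\tau$ are bounded away from zero. So this is exactly (2).
- **Part (d).** In $D_\delta$ we have $d(z)=|z-2|\ge\varepsilon$, so (3) applies.
- **Theorem 2.2** (the origin). This is (1) for $|z|<\varepsilon$, since $(z^2-4)^{-1/4}=e^{-\pi i/4}(4-z^2)^{-1/4}$.

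**The case $\alpha=1/4$ of part (c).** Here $\mathbf A\equiv0$, so the printed formula, read literally, says that $p_n$ vanishes at every zero of $W$. This is false, and the term $O(1/n)W_1$ in (2) has to be kept.

To see this, note that $b_0\equiv0$, so $b=b_1/n+O(n^{-2})$ in (11). At $z=2$, with $s=1+t$,
$$u^3=t^3\Big(1-\tfrac94t+\tfrac{21}5t^2-\tfrac{15}2t^3+\tfrac{93}7t^4-\cdots\Big).$$
At this point $b_1$ is $-2$ times the coefficient of $u^4$ in $g$, so
$$b_1=-2\operatorname*{Res}_{t=0}\frac{(1+2t)^{-1/4}}{(1+t)\,u^5}=\frac3{280}.$$
Thus $b\neq0$ near $z=2$ for large $n$. Since $W=(-1)^k\operatorname{Ai}(\xi)$ at $z_k$, the function $W$ has a zero between consecutive nodes just to the right of $2$. At such a zero $W_1\ne0$ by (12), and so $p_n\ne0$ by (11). Formula (2) holds for every $\alpha>0$.
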